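# Reflected entropy of two intervals: Dirac spectrum and the range of equipartition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the symmetry-resolved $(m,n)$–Rényi reflected entropies and CCNR negativities of two intervals in the vacuum of the massless Dirac fermion. These were previously known for adjacent intervals, or for $m=2$. We express them, at every separation and for all real $m,n>0$, through the singular values of one explicit kernel. When the cross-ratio $x$ is close to one, we prove equipartition with power-law accuracy for charges below $W^2/\pi^2$, where $W\simeq\log[4m^2/(1-x)]$. This threshold is sharp whenever $m$ is not an even integer. Beyond it we find the leading term of the entropy, as a lower bound in every charge sector and as an asymptotic equality in almost all of them. It grows like $|q|^{1/2}$. For distant intervals, the $m=1$ spectrum reduces to that of the ABJM Fermi gas at level two, and the reflected entropy behaves as $-(1/4-1/\pi^2)\,x\log x$.

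## I. Introduction

Two parts of an extended quantum system generally share a mixed state $\rho_{AB}$, whose entanglement is not captured by the entropy of either part. Computable probes of such states include the computable cross-norm (CCNR) negativity [1,2] and the reflected entropy [3]. Berthiere and Parez [4] placed both in one family, labeled by a Rényi index $n$ and a reflection index $m$. The reflected entropy has $m=1$. The CCNR negativity and the operator entanglement have $m=2$.

With a conserved charge, these quantities can be resolved into symmetry sectors [4–6]. For the Dirac fermion and adjacent intervals of lengths $\ell_a,\ell_b$, a twist-field argument gives the charged reflected moments [4]

$$
Z^R_{m,n}(\alpha)\propto\Big(\frac{\ell_a\ell_b}{\ell_a+\ell_b}\Big)^{-\Delta_n(\alpha)},\qquad \Delta_n(\alpha)=\frac16\Big(n-\frac1n\Big)+\frac{\alpha^2}{2\pi^2n}. \tag{1}
$$

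It follows that the resolved entropies do not depend on the charge $q$ at leading order, a property called equipartition. The charge-dependent corrections and the case of disjoint intervals were left open in [4].

Bruno, Ares, Murciano and Calabrese [7] solved the disjoint problem for $m=2$, where the replica surface is a torus [2]. For $m=1$, earlier work concerns the unresolved entropy. Longo and Xu [8] proved that it is finite and suggested that Hankel operators would help to compute it. Bueno and Casini [9] evaluated it numerically. Dutta, Faulkner and Lin [10] found a thermal spectrum for nearby intervals by matching approximate eigenfunctions, and obtained the large-distance coefficients numerically.

Here we treat every separation and all real $m,n>0$, without analytic continuation in either index. For $m\notin2\mathbb N$, which includes the reflected entropy, our main result is the law

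$$
S^R_{m,n}(q)\simeq\frac16\Big(1+\frac1n\Big)\sqrt{W^2+\frac2m\big(\pi^2|q|-W^2\big)_+}\,, \tag{2}
$$

where $(y)_+=\max(y,0)$ and $W$ is defined in (12). It applies to nearby intervals, and to large charges at any fixed separation. The precise statements are (23) and (25). Thus equipartition holds far beyond the typical charges $|q|\sim\sqrt W$, and ends at $|q|=W^2/\pi^2$. The breakdown comes from a term proportional to $\sin(\pi m/2)$, which vanishes at the even values of $m$ used in the replica construction.

Section II collects the definitions. In Sec. III we derive the reflected spectrum, and in Sec. IV we resolve it in charge. Section V lists what remains open. The longer proofs are in three appendices.

## II. Quantities of interest

### A. Reflected density matrix and charge sectors

We follow the conventions of [4]. Regard $\rho_{AB}^{m/2}$ as a vector in a doubled Hilbert space, normalize it, and trace out both copies of $B$. The resulting state $\rho^{(m)}_{AA}$ commutes with the imbalance $\mathcal Q_A=Q_A\otimes\mathbb I-\mathbb I\otimes Q_A$. Its charged and resolved moments are

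$$
Z^R_{m,n}(\alpha)=\mathrm{Tr}\big[(\rho^{(m)}_{AA})^ne^{i\alpha\mathcal Q_A}\big]=\sum_{q\in\mathbb Z}e^{iq\alpha}\,\mathcal Z^R_{m,n}(q). \tag{3}
$$

In particular, $\mathcal Z^R_{m,1}(q)$ is the probability of the charge $q$. The resolved entropies are

$$
S^R_{m,n}(q)=\frac1{1-n}\log\frac{\mathcal Z^R_{m,n}(q)}{\mathcal Z^R_{m,1}(q)^n}. \tag{4}
$$

The resolved CCNR negativities are $\mathcal E_{m,n}(q)=(1-n)S^R_{m,n}(q)+n\log\mathrm{Tr}\rho_{AB}^m$. The last term is independent of $q$ and is known for the Dirac fermion [11], so we state all results for $S^R_{m,n}(q)$.

### B. The Dirac fermion

Let the intervals be a distance $d>0$ apart, and put

$$
x=\frac{\ell_a\ell_b}{(\ell_a+d)(\ell_b+d)}=\sin^2\frac\gamma2,\qquad 0<\gamma<\pi,\qquad h=\frac{\pi m}2. \tag{5}
$$

For one chirality, the correlation operator $C_{AB}$ has kernel $\frac12\delta(t-t')+\frac1{2\pi i}\,\mathrm{p.v.}\frac1{t-t'}$ on $L^2(A\cup B)$. The doubled state is Gaussian [4,9]. Its correlation operator $\mathbf C^{(m)}$ is the orthogonal projector onto

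$$
\big\{\big(C_{AB}^{m/2}f,\ (1-C_{AB})^{m/2}f\big):\ f\in L^2(A\cup B)\big\}. \tag{6}
$$

As in [9,10], we define $\rho^{(m)}_{AA}$ in the continuum as the Gaussian state whose correlation operator is the restriction $\mathbf C^{(m)}_A$ to the two copies of $A$. The imbalance is its particle number, shifted to have mean zero. The other chirality has $C_{AB}\to1-C_{AB}$, which exchanges the copies and gives the same spectrum.

Throughout, $m$ and $n$ are fixed. The letters $c,C$ denote positive constants that depend only on parameters declared fixed.

## III. Reflected spectrum of two intervals

In this section we reduce $\mathbf C_A^{(m)}$ to a scalar Hankel operator and describe its low and high levels.

### A. Reduction to a Hankel operator

We begin with the diagonalization of $C_{AB}$ due to Casini and Huerta [12], in the folded form of Rehren and Tedesco [13]. The same fold was recently applied to the partial transpose [14].

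A Möbius map sends $A$ to the arc $|\varphi|<\gamma/2$ of the unit circle and $B$ to the antipodal arc. The kernel $1/(t-t')$ becomes $1/[2\sin\frac12(\varphi-\varphi')]$. Labeling both arcs by $\varphi\in(-\gamma/2,\gamma/2)$ turns it into the matrix

$$
\frac{O(\varphi)\,O(\varphi')^{-1}}{\sin(\varphi-\varphi')},\qquad O(\varphi)=\begin{pmatrix}\cos\frac\varphi2&-\sin\frac\varphi2\\ \sin\frac\varphi2&\cos\frac\varphi2\end{pmatrix}. \tag{7}
$$

Introduce $z\in\mathbb R$ and a phase $u$ by

$$
\tan\varphi=\tan\frac\gamma2\,\tanh\frac z2,\qquad u(z)=e^{i\varphi}=\left[\frac{\cosh\frac12(z+i\gamma)}{\cosh\frac12(z-i\gamma)}\right]^{1/2}. \tag{8}
$$

Then $\sqrt{d\varphi\,d\varphi'}/\sin(\varphi-\varphi')=\sqrt{dz\,dz'}/[2\sinh\frac12(z-z')]$. A Fourier transform gives $C_{AB}=O\,(1+e^{2\pi p})^{-1}O^{-1}$, with $p=-i\partial_z$.

By (6), $\mathbf C^{(m)}=OPO^{-1}$, where $P$ acts on the two copies and projects onto the vector $(e^{-hp},e^{hp})$. The range of $P$ consists of the pairs $f_\pm(z)=f(z\pm ih)$. It is therefore the Hardy space of the strip $\Sigma=\{|\mathrm{Im}\,z|<h\}$. The $AA$ entry of $OPO^{-1}$ is $\frac12\sum_\pm e^{\pm i\varphi/2}Pe^{\mp i\varphi/2}$, so up to a unitary

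$$
\mathbf C^{(m)}_A=\tfrac12(P+P'),\qquad P'=\bar uPu. \tag{9}
$$

Define the Hankel operator $H=(1-P)uP$. It is compact by Appendix A, and $H^\dagger H=P(1-P')P$. Let $\sigma_0\ge\sigma_1\ge\dots$ be its singular values. Since $|u-\cos\frac\gamma2|\le\sqrt x$, we have $\|P-P'\|=\|[u,P]\|\le\sqrt x<1$.

By the two-subspace theorem [15], the space splits into the common range of $P$ and $P'$, their common kernel, and a family of planes. In the $j$th plane, $P$ and $P'$ project onto lines at an angle $\arcsin\sigma_j$. The eigenvalues of (9) other than $0$ and $1$ are thus

$$
\frac12\Big(1\pm\sqrt{1-\sigma_j^2}\Big)=\frac1{1+e^{\mp\epsilon_j}},\qquad \sigma_j=\frac1{\cosh(\epsilon_j/2)}. \tag{10}
$$

We call the numbers $\epsilon_j>0$ the levels.

The range of $1-P$ is spanned by $(e^{hp},-e^{-hp})$. Taking the matrix element of $u$ and integrating by parts once, we find the momentum-space kernel

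$$
H(p,p')=\frac{w(p-p')}{2\pi(p-p')}\,\frac{\sinh h(p-p')}{\sqrt{\cosh 2hp\,\cosh 2hp'}},\qquad w(k)=\int_{\mathbb R}dz\,\frac{\sin\gamma\,\cos[\varphi(z)-kz]}{2(\cosh z+\cos\gamma)}. \tag{11}
$$

Equations (10) and (11) are exact for all $x$ and $m$.

### B. Comparison with the case $m=2$

We first recover the known $m=2$ levels [2,7] in this setting. By Plemelj's formula, $C_{AB}f$ and $-(1-C_{AB})f$ are the two boundary values of the Cauchy transform of $f$. Up to a sign on one copy, (6) is then the Hardy space of half-differentials on the sphere slit along $A$ and $B$.

This domain is conformal to the annulus $e^{-L}<|\xi|<1$, where $L=\pi K(1-x)/K(x)$ and $K(x)$ is the complete elliptic integral with parameter $x$. The modes $\xi^l\sqrt{d\xi}$, $l\in\mathbb Z$, are orthogonal on each boundary circle, and their squared norms on the two circles are in the ratio $e^{-(2l+1)L}$. Hence $\epsilon_j=(2j+1)L$.

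For general $m$, define

$$
\tilde x=\frac{m^2x}{m^2x+4(1-x)},\qquad W=\frac{\pi K(\tilde x)}{K(1-\tilde x)},\qquad \tilde\epsilon_j=\frac{(2j+1)\pi^2}W. \tag{12}
$$

The $\tilde\epsilon_j$ are the $m=2$ levels at cross-ratio $\tilde x$. As $x\to1$, we have $W=\log\frac{4m^2}{1-x}+O(1-x)$. We claim that for every $j$, $x$ and $m$,

$$
\left|\frac1{\cosh(\epsilon_j/2)}-\frac1{\cosh(\tilde\epsilon_j/2)}\right|\le\Big|1-\frac2m\Big|\sqrt{\frac{1-x}x}. \tag{13}
$$

Indeed, in the variable $\zeta=z/m$ the projector $P$ does not depend on $m$. The problems $(m,x)$ and $(2,\tilde x)$ then differ only in their phases $\varphi$ and $\tilde\varphi$. These have the same sign, and

$$
|\varphi-\tilde\varphi|\le|\cot\varphi-\cot\tilde\varphi|=\frac2m\sqrt{\frac{1-x}x}\,\Big|\frac m2\coth\frac{m\zeta}2-\coth\zeta\Big|.
$$

The last factor is at most $|m/2-1|$, because $|\partial_b(b\coth b\zeta)|\le1$. This bounds the norm of the difference of the two Hankel operators, and Weyl's inequality for singular values gives (13).

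For $m=1$, (13) proves the quantization rule of [10], with an explicit error. It controls the levels up to $\epsilon\simeq W$. We show next that the rule fails above that energy.

### C. Density of levels

Let $N(\epsilon)$ be the number of levels not exceeding $\epsilon$. Fix $x_0,c_0>0$. For every $m>0$ and $x\ge x_0$,

$$
N(\epsilon)\le C(\epsilon+W)^2. \tag{14}
$$

In particular, the reflected entropies are finite for all $m,n>0$.

Now suppose $m\notin2\mathbb N$, and let $\epsilon\to\infty$. Uniformly over $x\ge x_0$ with $\epsilon\ge c_0W$, we have the Weyl law

$$
N(\epsilon)\sim N_0(\epsilon)\equiv\frac{W\epsilon}{2\pi^2}+\frac{(\epsilon-W)_+^2}{4\pi^2m}. \tag{15}
$$

In the same limit, for every fixed continuous integrable $F\ge0$,

$$
\sum_jF(\epsilon_j-\epsilon)\ge(1-o(1))\,\frac{\Lambda(\epsilon)}{2\pi^2}\int_{\mathbb R}F,\qquad \Lambda(\epsilon)\equiv2\pi^2N_0'(\epsilon)=W+\frac{(\epsilon-W)_+}m. \tag{16}
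$$

These three statements are proved in Appendices A and B. At fixed $x$ they give $\epsilon_j\sim2\pi\sqrt{mj}$, whereas the $m=2$ levels are equally spaced.

## IV. Symmetry resolution

### A. Charged moments

Each level carries a particle of charge $+1$ and a hole of charge $-1$ for each chirality. Therefore

$$
Z^R_{m,n}(\alpha)=\prod_{j\ge0}\left[\frac{1+2e^{-n\epsilon_j}\cos\alpha+e^{-2n\epsilon_j}}{(1+e^{-\epsilon_j})^{2n}}\right]^2. \tag{17}
$$

For $n=1$ this is $\det(1-\sin^2\frac\alpha2\,H^\dagger H)^2$.

At $\alpha=\pi$ the determinant can be evaluated. For a real continuous symbol $\varphi$ with Hilbert–Schmidt Hankel operator, the Szegő–Widom formula [16] reads $\det(Pe^{-i\varphi}Pe^{i\varphi}P)=\exp(-\|(1-P)\varphi P\|_2^2)$, the determinant being taken on the range of $P$. Up to a phase, the kernel of $(1-P)\varphi P$ is (11) with $w(k)$ replaced by $\pi\sinh\gamma k/\sinh\pi k$. Using $\int dp\,[\cosh2hp\,\cosh2h(p-k)]^{-1}=2k/\sinh2hk$, we obtain

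$$
\log Z^R_{m,1}(\pi)=-\int_0^\infty\frac{dk}k\,\frac{\sinh^2\gamma k}{\sinh^2\pi k}\,\tanh\frac{\pi mk}2. \tag{18}
$$

For $m=2$ this gives $Z^R_{2,1}(\pi)=\sqrt{1-x}$, in agreement with the theta-function result of [7].

To extract a given charge sector, we introduce a chemical potential and set

$$
G_n(\mu)=\frac2n\sum_j\sum_\pm\log\big(1+e^{-n(\epsilon_j\mp\mu)}\big). \tag{19}
$$

Let $\mathbb P_{n,\mu}$ be the distribution of the total charge when the modes are occupied independently with probabilities $(1+e^{n(\epsilon_j\mp\mu)})^{-1}$. For every real $\mu$, (17) gives

$$
\mathcal Z^R_{m,n}(q)=e^{n[G_n(\mu)-\mu q-G_1(0)]}\;\mathbb P_{n,\mu}(q). \tag{20}
$$

### B. Equipartition for nearby intervals

Let $m>0$ be arbitrary and let $x\to1$. For fixed $|\alpha|<\pi$,

$$
Z^R_{m,n}(\alpha)=e^{-\Delta_n(\alpha)W}\big[1+O((1-x)^c)\big]. \tag{21}
$$

For fixed $0<\theta<1$, uniformly over $|q|\le\theta W^2/\pi^2$,

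$$
\mathcal Z^R_{m,n}(q)=\sqrt{\frac{n\pi}{2W}}\,\exp\Big(-\Delta_n(0)W-\frac{n\pi^2q^2}{2W}\Big)\big[1+O((1-x)^c)\big], \tag{22}
$$

$$
S^R_{m,n}(q)=\frac16\Big(1+\frac1n\Big)W-\frac12\log W+\frac12\log\frac{\pi n^{1/(1-n)}}2+O((1-x)^c). \tag{23}
$$

To prove these formulas, we first replace $\epsilon_j$ by $\tilde\epsilon_j$. Put $\theta'=(1+\theta)/2$ and take $|\mu|\le\theta W$. The right side of (13) is $O(e^{-W/2})$. So the $O(W^2)$ levels with $\tilde\epsilon_j\le\theta'W$ obey $|\epsilon_j-\tilde\epsilon_j|\le Ce^{-(1-\theta')W/4}$. All other levels exceed $\theta'W-1$, and by (14) they contribute $O(e^{-cW})$ to $\sum_je^{-n(\epsilon_j-|\mu|)}$. The same holds for the corresponding $\tilde\epsilon_j$.

The replacement therefore changes $G_n(\mu)$ by $O(e^{-cW})$. The absolute changes of the occupation probabilities also sum to $O(e^{-cW})$, and this sum bounds the change of $\mathbb P_{n,\mu}(q)$.

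For the levels $\tilde\epsilon_j$, the Jacobi triple product gives

$$
e^{n\tilde G_n(\mu)}=\left[\frac{\sum_{r\in\mathbb Z}y^{r^2}e^{n\mu r}}{\prod_{r\ge1}(1-y^{2r})}\right]^2,\qquad y=e^{-n\pi^2/W}.
$$

Poisson summation and the modular transformation of the Dedekind function yield

$$
n\tilde G_n(\mu)=\frac W{6n}-\frac{n\pi^2}{6W}+\frac{nW\mu^2}{2\pi^2}+O(e^{-cW}). \tag{24}
$$

We choose $\mu=\pi^2q/W$, which satisfies $|\mu|\le\theta W$. Then

$$
\tilde{\mathbb P}_{n,\mu}(q)=\frac{\sum_ry^{2(r-q/2)^2}}{\big(\sum_ry^{(r-q/2)^2}\big)^2}=\sqrt{\frac{n\pi}{2W}}\,\big[1+O(e^{-cW})\big].
$$

Substitution in (20) proves (22), and hence (23) for $n\ne1$. The error in (22) is uniform for $n\in[\frac12,2]$, and Rényi entropies decrease with $n$. Comparing with $n=1\pm e^{-cW/2}$ therefore proves (23) at $n=1$, where $n^{1/(1-n)}$ is read as $1/e$.

Finally, for fixed $|\alpha|<\pi$ the logarithm of each factor in (17) is Lipschitz in $\epsilon_j$ and decays exponentially, so the same replacement applies. Equation (24) remains valid at $\mu=i\alpha/n$, which gives (21).

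Since $e^W\simeq4m^2\ell_a\ell_b/[d(\ell_a+\ell_b)]$, Eq. (21) proves the prediction (1) with the gap $d$ as cutoff. It also fixes the prefactor and its dependence on $m$. Equation (23) shows that there is no charge dependence at any order in $1/W$. The term of order $(q/\log\ell)^2$ that is expected on the lattice in [4] is thus absent with this cutoff, and cannot be universal.

### C. Breakdown of equipartition

Now let $m\notin2\mathbb N$ and $|q|\to\infty$. Uniformly over $x\ge x_0$ with $|q|\ge c_0W^2$,

$$
S^R_{m,n}(q)\ge(1-o(1))\,\frac16\Big(1+\frac1n\Big)\sqrt{W^2+\frac2m\big(\pi^2|q|-W^2\big)_+}\,. \tag{25}
$$

Equality holds for almost all charges, in the following sense. Fix $\eta>0$ and let $Q\to\infty$ with $x\ge x_0$ and $Q\ge c_0W^2$. Then all but $o(Q)$ of the integers $q\in[Q,2Q]$ have an entropy within a factor $1\pm\eta$ of the right side of (2). The proof is in Appendix C.

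It follows that the range of (23) is optimal. If $x\to1$ and $|q|\sim\theta W^2/\pi^2$ with $\theta>1$, then

$$
\liminf\frac{S^R_{m,n}(q)}{S^R_{m,n}(0)}\ge\sqrt{1+\frac{2(\theta-1)}m}>1 .
$$

At fixed $x$, the right side of (2) is asymptotic to $\frac\pi6(1+\frac1n)\sqrt{2|q|/m}$, whatever the separation. Appendix C also gives the tail of the charge distribution at fixed $x$, for all large $|q|$:

$$
-\log\mathcal Z^R_{m,1}(q)\sim\frac{2\pi}3\sqrt{2m}\,|q|^{3/2}. \tag{26}
$$

For $m=2$, by contrast, the triple product above shows that the tail is Gaussian and that the entropy depends only on the parity of $q$.

### D. Distant intervals

As $x\to0$, we have $u=1+i\sqrt x\tanh\frac z2+O(x)$ uniformly on the real line. Hence $H=4\sqrt x\,L_m+O(x)$ in norm, where

$$
L_m(p,p')=\frac{\sinh h(p-p')}{4\sinh\pi(p-p')\,\sqrt{\cosh2hp\,\cosh2hp'}}. \tag{27}
$$

Let $\lambda_j$ be the singular values of $L_m$, so that $|\sigma_j-4\sqrt x\lambda_j|\le Cx$. Appendix A provides the bound $\sigma_j\le C\sqrt x\,e^{-c\sqrt j}$. By dominated convergence, $e^{-n\epsilon_j}/(4x)^n\to\lambda_j^{2n}$ in $\ell^1$ for every $n>0$.

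In the sector $q$, each particle–hole pair beyond the $|q|$ necessary excitations costs a factor $O(x^{2n})$. For fixed $q$ we therefore have

$$
\mathcal Z^R_{m,n}(q)=(4x)^{n|q|}\big[\mathsf Z_n(|q|)+o(1)\big],\qquad \sum_{M\ge0}\mathsf Z_n(M)\,t^M=\prod_j(1+t\lambda_j^{2n})^2. \tag{28}
$$

The same bounds give $\sum_j(1+e^{\epsilon_j})^{-1}=4x\sum_j\lambda_j^2+O(x^{3/2})$. Adding the entropies of the four modes of each level, we obtain the total entropy

$$
S^R_{m,1}=16x\sum_j\lambda_j^2\big[1-\log(4x\lambda_j^2)\big]+o(x). \tag{29}
$$

For $m=1$ the kernel is

$$
L_1(p,p')=\frac1{8\cosh\frac\pi2(p-p')\,\sqrt{\cosh\pi p\,\cosh\pi p'}} .
$$

In the variable $2\pi p$, this is exactly the one-particle density matrix of the ABJM Fermi gas of Mariño and Putrov, Eq. (3.3) of [17], at level $k=2$. Their three-sphere partition functions are generated by $\prod_j(1+t\lambda_j)$. The resolved moments with the CCNR index $n=1/2$ are thus given by

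$$
\mathsf Z_{1/2}(M)=\sum_{M'=0}^MZ_{\rm ABJM}(M')\,Z_{\rm ABJM}(M-M').
$$

The exponent $3/2$ in (26) arises from a quadratic counting function, as does the three-halves law of the ABJM free energy in [17].

The first two traces, which are known in the ABJM literature, are

$$
\mathrm{Tr}\,L_1=\frac18,\qquad \mathrm{Tr}\,L_1^2=\frac1{32}\int_{\mathbb R}\frac{k\,dk}{\sinh\pi k\,\cosh^2\frac{\pi k}2}=\frac1{64}-\frac1{16\pi^2}. \tag{30}
$$

The coefficient of $-x\log x$ in the reflected entropy is therefore $\frac14-\frac1{\pi^2}=0.1486\ldots$ This agrees with the value $0.149$ in [10], which refers to one chirality and a variable $\phi\simeq x/2$. The term linear in $x$, found there by numerical diagonalization, is the spectral sum in (29).

In this limit equipartition fails already between the lowest sectors. For example, (28) and (30) give $S^R_{1,1/2}(0)\to0$ and $S^R_{1,1/2}(\pm1)\to\log\frac{2\pi^2}{\pi^2-4}$.

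## V. Conclusion

We have reduced the symmetry-resolved reflected entropies and CCNR negativities of two Dirac intervals to the kernel (11), for all separations and all real indices. For nearby intervals, the levels are equally spaced up to the energy $W$, which gives equipartition below $|q|=W^2/\pi^2$. When $m$ is not an even integer, further levels appear above that energy and produce the square-root law (2). For distant intervals, the spectrum of the canonical purification is that of the ABJM Fermi gas.

Several questions remain. We proved the upper bound matching (25) only for almost all charges, and an extension to every charge would require ruling out rare clusters of levels. We have not treated charges above the threshold for even $m\ge4$. Our results concern the continuum theory, so they do not determine the lattice correction conjectured in [4]. It would also be interesting to know whether the complex boson and interacting conformal field theories have a similar threshold.

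## Appendix A: Upper bound on the number of levels

We use Blaschke products to bound a restriction operator, a standard method in the theory of widths and rational approximation [18]. Put $\delta=\pi-\gamma$. For $x\ge x_0$, both $\delta$ and $\sin\gamma$ are comparable to $e^{-W/2}$.

**Contour deformation.** The orthogonal complement of the Hardy space consists of the pairs $(\bar g_+,-\bar g_-)$, with $g$ in the Hardy space. So $H$ is represented by the bilinear form

$$
\mathfrak h(f,g)=\int_{\mathbb R}u\,(f_+g_+-f_-g_-)\,dz. \tag{A1}
$$

The function $u$ is analytic away from the part $|\mathrm{Im}\,z|\ge\delta$ of the imaginary axis, and has at worst inverse square-root singularities. It satisfies $u(-\bar z)=\overline{u(z)}$. From (8),

$$
u(z)=e^{i\gamma/2}\big[1-i\sin\gamma\;e^{-z}\big(1+O(e^{-\mathrm{Re}\,z})\big)\big],\qquad \mathrm{Re}\,z\ge1, \tag{A2}
$$

uniformly in $\gamma$, and

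$$
u(z)^2=-\frac{\sinh\frac12(z-i\delta)}{\sinh\frac12(z+i\delta)}. \tag{A3}
$$

Push both contours in (A1) onto the cross $\Gamma$ formed by the real axis and the vertical segment $\{iy:|y|\le h-\delta\}$, which may be empty. This gives $\mathfrak h(f,g)=\int_\Gamma Dfg\,dz$. On the real axis $D(z)=u(z-ih)-u(z+ih)$. On the vertical segment $D$ is the jump of $u(z\mp ih)$.

Let $r(z)$ be the distance to $\partial\Sigma$. Equations (8), (A2) and (A3) give three bounds:

- For real $|z|\ge1$, $|D|\le C\sin\gamma\,e^{-|z|}$.
- For real $|z|\le1$, $|D|\le C|z|^{-1/2}$.
- On the vertical segment, $|D|^2\le4\,|\sin\frac{r+\delta}2/\sin\frac{r-\delta}2|$, so that $\int|D|\,|dz|/r\le C(1+W)$.

Let $J$ be the restriction from the Hardy space to $L^2(\Gamma,|D||dz|)$, and let $\tau_0\ge\tau_1\ge\dots$ be the eigenvalues of $J^\dagger J$. The form $\mathfrak h$ factorizes as $J^TVJ$, where $V$ is multiplication by a phase. Hence $\sigma_{2j}\le\tau_j$, and Horn's inequality for products of singular values [19] gives

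$$
\prod_{j<M}\sigma_j\le\prod_{j<M}\tau_j\qquad\text{for all }M. \tag{A4}
$$

Multiplication by a Blaschke product $\mathcal B$ of degree $M$ is an isometry onto a subspace of codimension $M$. Cauchy's formula gives $|f(z)|^2\le C\|f\|^2/r(z)$. By the min–max principle,

$$
\tau_M\le C\int_\Gamma|D|\,|\mathcal B|^2\,\frac{|dz|}r. \tag{A5}
$$

**Placing the zeros.** In the strip $|\mathrm{Im}\,\zeta|<\pi/2$, the Blaschke factor with real zero $\zeta_i$ is $\tanh\frac12(\zeta-\zeta_i)$. The function $\mathcal G(\zeta)=-\log\tanh^2\frac\zeta2$ decays exponentially on the real axis and has integral $\pi^2$.

Let $E\ge2$, and let $v$ be compactly supported with $0\le v\le E$. Place a zero wherever $\pi^{-2}\int_{-\infty}^\zeta v$ first reaches a positive integer. The counting function of the zeros then differs from this integral by at most one.

The truncation $\min(\mathcal G,2\log E)$ has total variation $4\log E$ and integral $\pi^2-O(1/E)$. Integrating it by parts against the difference of the two counting functions gives, for real $\zeta$,

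$$
|\mathcal B(\zeta)|^2\le CE^4\exp\Big(-\inf_{|\zeta'-\zeta|\le\log E}v(\zeta')\Big),\qquad \deg\mathcal B\le\frac1{\pi^2}\int v. \tag{A6}
$$

We multiply three Blaschke products.

1. For the real axis, take $\zeta=z/m$ and $v=(E-W/2-m|\zeta|)_+$. This uses at most $(E-W/2)_+^2/(\pi^2m)$ zeros.
2. For the vertical segment, define $\zeta$ by $e^{-\zeta}=\tan\frac{h+iz}{2m}$. The segment lies in the real interval $|\zeta|\le W/2+C$. Take $v=E$ on this interval, enlarged by $\log E$ at each end. This uses $EW/\pi^2+O(E\log E)$ zeros.
3. Put $O(E)$ zeros at $z=0$, so that $|\mathcal B|^2\le e^{-E}$ on $[-1,1]$.

With the bounds on $D$, (A5) gives

$$
\tau_j\le(E+W)^Ce^{-E}\qquad\text{for }j\ge N_0(2E)+CE\log E. \tag{A7}
$$

**Counting.** Let $\epsilon\ge c_0W$ be large and let $t\le\epsilon/2$. Apply (A7) with $E=t_++C'\log\epsilon$, for a large constant $C'$. The number of $\tau_j$ exceeding $e^{-t}$ is then at most $N_0(2t_+)+O(\epsilon\log\epsilon)$. By (A5) with $\mathcal B=1$, it vanishes for $t<-C\log\epsilon$.

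Since $\sigma_j\ge e^{-\epsilon_j/2}$, (A4) implies $\frac12\sum_j(\epsilon-\epsilon_j)_+\le\sum_j(\frac\epsilon2+\log\tau_j)_+$. Integrating the count over $t$, we conclude that

$$
\int_0^\epsilon N\le\int_0^\epsilon N_0+O(\epsilon^2\log\epsilon). \tag{A8}
$$

This holds for every $m>0$. As $N$ is nondecreasing, it implies (14).

**Small cross-ratio.** For small $\gamma$, the vertical part of $D$ is supported on cuts of length at most $2\gamma$, at distance at least $\pi-\gamma$ from $\partial\Sigma$. Its mass is $O(\gamma)$. On the real axis $|D|\le C\gamma e^{-|z|}$. For $m\notin2\mathbb N$ this holds because the singularities stay away from that axis, and for even $m$ because $D=0$ there by periodicity. The same construction with $W=0$ gives $\tau_j\le C\gamma e^{-c\sqrt j}$, and hence $\sigma_j\le C\sqrt x\,e^{-c\sqrt j}$.

## Appendix B: Lower bound on the density of levels

Here $m\notin2\mathbb N$. We count states locally in phase space. Coherent states were used to prove Weyl laws for related difference operators in [20].

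**Four arms.** Consider the following regions of $\Sigma$:

- two horizontal arms, $\mathrm{Re}\,\zeta>C$, with $\zeta=\pm z/m$;
- two vertical arms, $C<\mathrm{Re}\,\zeta<W/2-C$, with $e^{-\zeta}=\tan\frac{h\pm iz}{2m}$.

They are disjoint for large $C$. Each coordinate $\zeta$ maps $\Sigma$ onto $|\mathrm{Im}\,\zeta|<\pi/2$. The map $f\mapsto f\sqrt{dz/d\zeta}$ is unitary on the boundary and preserves Hardy spaces. So in each coordinate $\mathfrak h(f,g)=\int(u_+f_+g_+-u_-f_-g_-)\,dt$, where $t=\mathrm{Re}\,\zeta$ and $u_\pm$ is the symbol on the upper and lower edge. From now on $p=-i\partial_t$.

On each arm, $u_\pm$ extend to uniformly bounded analytic functions. Far from the ends of the arm,

$$
u_+-u_-=D_0\,e^{-b\zeta}\,(1+o(1)). \tag{B1}
$$

On a horizontal arm, (A2) gives $b=m$ and $|D_0|=2\sin\gamma\,|\sin h|$. This is comparable to $e^{-W/2}$ precisely because $m\notin2\mathbb N$. On a vertical arm, $u_\pm$ are the two opposite square roots of (A3). Each equals $\pm i+O(e^{t-W/2})$, so $b=0$ and $|D_0|=2$.

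**Local limit.** Set $X=\frac12e^{\epsilon/2}(H+H^\dagger)$, and fix $\eta>0$ and $y\in\mathbb R$. Given $t_0$, define $p_0$ by

$$
\tfrac12|D_0|\,e^{\epsilon/2-bt_0-\pi p_0}=e^{-y}. \tag{B2}
$$

Call $t_0$ admissible if it is at least $\eta\epsilon$ from the ends of its arm and $p_0\ge\eta\epsilon$. Up to $O(\eta\epsilon)$, the admissible length is $W/2$ on each vertical arm and $(\epsilon-W)_+/2m$ on each horizontal arm. The total is $\Lambda(\epsilon)-O(\eta\epsilon)$.

Let $(T\phi)(t)=e^{ip_0t}\phi(t-t_0)$, $\omega=D_0/|D_0|$, $U=\mathrm{diag}(\omega T,T)$ and $Y=bt+\pi p$. We claim that along any admissible sequence with $\epsilon\to\infty$,

$$
U^\dagger XU\ \longrightarrow\ e^{-y}\begin{pmatrix}0&e^{-Y}\\ e^{-Y}&0\end{pmatrix} \tag{B3}
$$

in the strong resolvent sense.

To see this, let $\phi$ be a finite combination of Gaussians $e^{-t^2/2+at}$ with $a\in\mathbb C$. Let $f$ be the Hardy function with $f_-=T\phi$. Then $f_+=e^{-\pi p_0}Te^{-\pi p}\phi$ tends to zero, and $|f|\le Ce^{-(t-t_0)^2/4}$ throughout the strip.

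In $\mathfrak h(f,g)$, move the lower contour up to the upper edge inside the rectangle $|t-t_0|\le\eta\epsilon/2$. The tails and the vertical sides contribute $O(e^{-c\epsilon^2})\|g\|$; on the sides we use $|g|\le C\|g\|r^{-1/2}$. What remains is the integral of $(u_+-u_-)f_+g_+$ over the top of the rectangle.

We now insert (B1) and (B2), and use $e^{-b(t+i\pi/2)}e^{-\pi p}=e^{-Y}$. Also, $P(T\psi,0)\to0$ for every fixed $\psi$, because $p_0\to\infty$. The result is

$$
f=(0,T\phi)+o(1),\qquad Xf=(\omega Te^{-y-Y}\phi,\ 0)+o(1).
$$

Next take the Hardy function $g$ with $\bar g_+=T\phi$, and move the upper contour down instead. For $f'=(\bar g_+,-\bar g_-)$, the same estimates give

$$
f'=(T\phi,0)+o(1),\qquad Xf'=(0,\ \bar\omega Te^{-y-Y}\phi)+o(1).
$$

The functions $\phi$ are dense, lie in the domain of $e^{-Y}$, and form a space invariant under $e^{isY}$ for real $s$. They are therefore a core for $e^{-Y}$. We have thus shown convergence of graphs on a core, which implies (B3) and the strong convergence of all bounded continuous functions of the operators [21].

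**The trace.** By approximation from below, it suffices to prove (16) for Lipschitz $F$ of compact support. Put $\Phi(\xi)=F(-2\log|\xi|)$. The nonzero eigenvalues of $X$ are $\pm e^{(\epsilon-\epsilon_j)/2}/(1+e^{-\epsilon_j})$. With (14), this gives

$$
\mathrm{Tr}\,\Phi(X)=2\sum_jF(\epsilon_j-\epsilon)+o(1).
$$

Since $\Phi(X)\ge0$, its trace is at least the sum of the traces of its compressions to the eight edges of the arms. We evaluate these with the coherent states $T\phi_0$, where $\phi_0$ is a normalized Gaussian. The measure is $dt_0\,dp_0/2\pi=dt_0\,dy/2\pi^2$. For admissible $t_0$, cutting $T\phi_0$ off at the ends of the arm changes it by $o(1)$.

By (B3), the integrand tends to $\langle\phi_0,F(2y+2Y)\phi_0\rangle$. The convergence is uniform in admissible $t_0$, since it holds along every sequence. The integral of the limit over $y$ is $\frac12\int F$. Negative momenta contribute equally, by the same argument with the two edges exchanged.

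Fatou's lemma, summed over two edges and two signs of the momentum, now gives

$$
\mathrm{Tr}\,\Phi(X)\ge\frac{\Lambda(\epsilon)-O(\eta\epsilon)-o(\epsilon)}{\pi^2}\int F .
$$

As $\Lambda(\epsilon)$ is comparable to $\epsilon$ and $\eta$ is arbitrary, (16) follows.

**The Weyl law.** Integrating (16) over the energy shows that $N\ge N_0-o(\epsilon^2)$ on $[0,2\epsilon]$. Suppose that $N(\epsilon)\ge N_0(\epsilon)+\eta\epsilon^2$ along some sequence. By monotonicity, $N-N_0\ge\eta\epsilon^2/2$ on an interval of length proportional to $\epsilon$. This contradicts (A8) at $2\epsilon$, and (15) is proved.

## Appendix C: Entropy of large charge sectors

We prove the statements of Sec. IV C. By symmetry we take $q>0$, and at first $n\ne1$.

**The saddle point.** Let $\mu_n(q)$ minimize the convex function $G_n(\mu)-\mu q$. Equations (14) and (15) give $G_n'(\mu)\sim2N_0(\mu)$. Hence $\mu_n(q)\sim\mu_*$, where $2N_0(\mu_*)=q$. Solving this equation, we find that $\mu_*$ is comparable to $\sqrt q$ and that

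$$
\Lambda(\mu_*)=\sqrt{W^2+\frac2m(\pi^2q-W^2)_+}\,. \tag{C1}
$$

Under $\mathbb P_{n,\mu_n}$, the charge is a signed sum of independent Bernoulli variables, with mean $q$ and variance $\mathsf v=G_n''/n$. By (16) and (14), $c\sqrt q\le\mathsf v\le Cq$. The central limit theorem applies, and the characteristic function is bounded by $e^{-\mathsf v(1-\cos\alpha)}$. Fourier inversion then gives $\mathbb P_{n,\mu_n}(q)\sim(2\pi\mathsf v)^{-1/2}$. From (20),

$$
S^R_{m,n}(q)=\frac n{1-n}\Big[\min_\mu(G_n-\mu q)-\min_\mu(G_1-\mu q)\Big]+O(\log q). \tag{C2}
$$

**Lower bound.** The bracket in (C2) lies between the values of $G_n-G_1$ at $\mu_n$ and at $\mu_1$. The hole modes contribute $o(1)$ to these values, by (14). So, up to $O(\log q)$, the entropy lies between $\mathcal S(\mu_n)$ and $\mathcal S(\mu_1)$, where

$$
\mathcal S(\mu)=2\sum_js_n(\epsilon_j-\mu),\qquad s_n(\epsilon)=\frac{\log(1+e^{-n\epsilon})-n\log(1+e^{-\epsilon})}{1-n}. \tag{C3}
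$$

The function $s_n$ is positive, with integral $\frac{\pi^2}6(1+\frac1n)$. By (16),

$$
\mathcal S(\mu)\ge(1-o(1))\,\mathcal S_0(\mu),\qquad \mathcal S_0(\mu)=\frac16\Big(1+\frac1n\Big)\Lambda(\mu). \tag{C4}
$$

Together with (C1), this proves (25).

**Upper bound for almost all charges.** Let $I$ be the range of $\mu_*$ for $q\in[Q,2Q]$. The Weyl law gives $\int_I\mathcal S\sim\int_I\mathcal S_0$. Combined with (C4), this shows that the set where $\mathcal S>(1+\eta/2)\mathcal S_0$ has measure $o(|I|)$.

Divide $I$ into unit intervals, and call one of them good if $\mathcal S\le(1+\eta)\mathcal S_0$ throughout it. Since $|s_n'|\le Cs_n$, we have $|\mathcal S'|\le C\mathcal S$. Every interval that is not good therefore contains a fixed positive length of the exceptional set. So all but $o(|I|)$ of the intervals are good.

Applying (16) to $G_n''$ gives $G_n''\ge(2-o(1))N_0'$. Each good interval thus contains $\mu_n(q)$ for at least $(2-o(1))N_0'$ integers $q$. Summing over the good intervals accounts for $Q-o(Q)$ integers. Only $o(Q)$ of them lie outside $[Q,2Q]$, because $G_n'\sim2N_0$. The same count applies to $\mu_1(q)$.

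Hence, for all but $o(Q)$ charges in $[Q,2Q]$, both $\mu_n$ and $\mu_1$ lie in good intervals. Since $\eta$ is arbitrary, this gives the upper bound.

**The case $n=1$ and the tail.** Both bounds extend to $n=1$, because $S^R_{m,n}(q)$ decreases with $n$ and the factor $1+1/n$ is continuous.

Finally, (20) and the estimate of $\mathbb P_{1,\mu_1}(q)$ give

$$
-\log\mathcal Z^R_{m,1}(q)=\int_0^q\mu_1(q')\,dq'+O(\log q).
$$

At fixed $x$ we have $\mu_1(q)\sim\pi\sqrt{2mq}$, and (26) follows.
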